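\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{Beating Grover Search for Triangle Finding\\ and All-Pairs Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster quantum algorithms for triangle finding and for shortest paths. In a graph with $n$ vertices, Grover search finds a triangle, or a triangle of negative weight, in time $\Ot(n^{3/2})$, and it solves All-Pairs Shortest Paths in time $\Ot(n^{5/2})$. The query complexity of triangle finding has been improved several times. To our knowledge, these running times have never been improved by more than polylogarithmic factors.

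We reduce both running times by a factor of $2^{\Omega(\sqrt{\log n})}$, in the standard model with quantum random access memory. We obtain the same saving over Grover search for Minimum-Weight $k$-Clique.

Our main tool is a classical data structure built from a structure-versus-randomness decomposition. It is trained on a small sample of the vertices. For any other vertex, it points to short lists of candidate triangles after reading only a tiny part of that vertex's neighborhood.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Negative Triangle problem, we are given sets $X,Y,Z$ of $n$ vertices each, together with integer weights on the edges between them. The task is to find $(x,y,z)\in X\times Y\times Z$ with $w(x,y)+w(x,z)+w(y,z)<0$, if such a triple exists. Finding a triangle in an unweighted graph is a special case, and All-Pairs Shortest Paths (APSP) reduces to the general problem~\cite{VW18}. This paper studies the \emph{quantum time complexity} of these problems.

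The obvious algorithm applies Grover search~\cite{G96} to all triples and takes time $\Ot(n^{3/2})$. The same idea solves APSP in time $\Ot(n^{5/2})$. Faster quantum algorithms for APSP are known on structured instances~\cite{NV14}, and it has been conjectured that the exponent $5/2$ is optimal in general~\cite{ABLPS22}. Classical APSP has recently become truly subcubic~\cite{AV26}, but with an exponent close to~$3$.

Unweighted triangle finding has been a benchmark for quantum algorithms since the work of~\cite{BDH05}. A sequence of papers~\cite{MSS07,B12,LMS13,L14} lowered its \emph{query} complexity to $\Ot(n^{5/4})$. These algorithms treat computation on known parts of the graph as free. For example, they test at no cost whether a stored set of vertices spans a stored edge. We know of no implementation of them that runs faster than Grover search.

Classical speedups do not transfer either. Suppose that we cut the input into boxes $X'\times Y'\times Z'$ of volume $V$, search over the boxes quantumly, and solve each box classically. To gain anything, we must solve a box in time $o(V^{1/2})$. But a box has at least $V^{2/3}$ edges. This rules out any subroutine that reads its whole input, including fast matrix multiplication and the graph decompositions of~\cite{AFKLM24,CLW26}. This leaves the following question.

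\begin{openproblem}\label{op:main}
Is there a quantum algorithm for triangle finding, or for APSP, whose running time beats Grover search by more than a polylogarithmic factor?
\end{openproblem}

\subsection{Our Results}

We answer both parts of Open Problem~\ref{op:main} affirmatively.

\begin{theorem}[Informal, cf.\ Theorem~\ref{thm:main}]
There is a bounded-error quantum algorithm for Negative Triangle that runs in time $n^{3/2}/2^{\Omega(\sqrt{\log n})}$.
\end{theorem}

\begin{corollary}[Informal, cf.\ Corollaries~\ref{cor:clique} and~\ref{cor:apsp}]
There are bounded-error quantum algorithms for triangle finding, Minimum-Weight $k$-Clique (for constant $k\ge3$) and APSP with running times
\[
\frac{n^{3/2}}{2^{\Omega(\sqrt{\log n})}}\;,\qquad
\frac{n^{k/2}}{2^{\Omega(\sqrt{\log n})}}\;,\qquad\text{and}\qquad
\frac{n^{5/2}}{2^{\Omega(\sqrt{\log n})}}\;,
\]
respectively.
\end{corollary}

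The saving has the same form as in Williams' classical algorithm for APSP~\cite{W14}. It is not polynomial: whether time $n^{3/2-\eps}$ or $n^{5/2-\eps}$ is possible remains open. We do not improve any query bound for unweighted triangle finding. Unlike Grover search, our triangle algorithm needs random access to a quantum memory, which has size $n^{\delta}$ for an arbitrarily small constant $\delta>0$.

\paragraph{Techniques.}
Our approach is in the spirit of the data structure of Gajulapalli, Golovnev, King and Saraogi for Online Orthogonal Vectors~\cite{GGKS26}. They greedily split the input into a pseudorandom part, which is served by short stored lists of candidates, and structured parts, on which they recurse over a smaller universe. Stored lists are well suited to quantum search, which can use a list without reading it. We build a data structure with such lists for triangles (Theorem~\ref{thm:filter}). It can be constructed, and then consulted, while almost all of the graph remains unread.

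Several ingredients come from earlier work. The moment argument in Lemma~\ref{lem:containers} is the spectral positivity argument of~\cite{KM23,KLM24}. The tradeoff between density and size in Lemma~\ref{lem:piece} is the notion of spreadness of Kelley and Lyu~\cite{KL25}, and the peeling in Lemma~\ref{lem:partition} follows Abboud, Fischer, Kelley, Lovett and Meka~\cite{AFKLM24}. Cui, Liu and Woodruff~\cite{CLW26} recently used decompositions of this type to save a factor of $2^{\Omega(\sqrt{\log n})}$ in classical combinatorial Boolean matrix multiplication. Learning from hard queries is due to Larsen and Williams~\cite{LW17}. Pruning with sampled vertices appears in~\cite{MSS07,L14}, and is combined with Fredman's trick~\cite{F76} in~\cite{CVX23}. Our last step is a simple case of variable-time search~\cite{A10}. We prove all the combinatorial statements that we use.

\subsection{Proof Overview}

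We search over pairs of small blocks $X_0\subseteq X$ and $Y_0\subseteq Y$, of size $b=n^{\Theta(1)}$. For each pair we can afford $\poly(b)$ time of preprocessing. A vertex $z\in Z$ then acts as a query, and we must spend less than $b$ time on it. In particular, we cannot read its $2b$ edges into the blocks.

\paragraph{From triangles to dominance.}
We sample a few reference vertices from $Z$ and assign each pair $(x,y)$ to the reference that gives it the lightest path of length two. If no reference lies in a negative triangle, then $(x,y,z)$ can be negative only when $z$ gives a lighter path still, which is rare. For the graph $E$ of pairs assigned to one reference, this condition has the form $\alpha(x)<\beta(y)$, where $\alpha$ and $\beta$ depend on $z$. So we must cover the few edges of $E$ with $\alpha(x)<\beta(y)$ by stored adjacency lists of small total length.

\paragraph{Random graphs.}
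Suppose that $E$ is random, and let $t$ be the median of $\alpha$. A column $y$ with $\beta(y)>t$ has about half of its neighbors among the rows with $\alpha(x)\le t$, and all of those edges must be covered anyway. So we can afford the whole adjacency list of $y$. These lists also cover the rows above the median, which we now discard. We repeat this until few rows remain, and then take their adjacency lists. The medians can be estimated by sampling.

\paragraph{Pseudorandomness.}
This argument fails when a set of rows is \emph{deficient}, meaning that many columns have too few neighbors in it. We decompose $E$ into pseudorandom pieces. A piece may still have deficient sets, but they must be strongly correlated with one another. Hence a short list of them, which we call \emph{containers}, serves all the others: each deficient set is much denser inside some container than in the whole piece.

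\paragraph{Worst-case graphs.}
If the current set of rows correlates with a container, we recurse on its part inside the container. Otherwise we proceed as for a random graph. A potential function shows that the gain from a container outweighs the loss from decomposing again. To save a factor of $2^{\Omega(L)}$ we need a recursion tree of size $2^{O(L^2)}$, which leads to $L=\Theta(\sqrt{\log n})$. We choose the containers using $\poly(b)$ random vertices $z$. The resulting data structure has a short description, so it also works well for most other $z$. Amplitude amplification then finds the triangle.

\section{Preliminaries}

Logarithms are in base $2$, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$. We view $F\subseteq X\times Y$ as a bipartite graph with \emph{rows} $X$, \emph{columns} $Y$, and density $|F|/(|X||Y|)$. The neighborhood of a vertex $v$ is $F(v)$. For $U\subseteq X$ we write $e_F(U)=\sum_{x\in U}|F(x)|$ and $\mu(U)=|U|/|X|$, where the row set $X$ will be clear from context. For nonempty $U,W\subseteq X$, let
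\[
\corr(U,W)=\frac{\mu(U\cap W)}{\mu(U)\mu(W)}\;.
\]
With $f_U=\mathbf 1_U/\mu(U)-1$ and $\langle f,f'\rangle=\E_{x\in X}f(x)f'(x)$, we have $\langle f_U,f_W\rangle=\corr(U,W)-1$.

Throughout, $\ell$ is a sufficiently large integer, and
\[
\eta=2^{-\ell}\;,\qquad L=40\ell\;,\qquad K=2^{41}L\;,\qquad \kappa=2K\;.
\]

We use two standard inequalities. The first holds because its $i$th term is at most $2(\sqrt{a_i}-\sqrt{a_{i+1}})$.

\begin{fact}\label{fact:sum}
If $a_1\ge\dots\ge a_t>0$ and $a_t\ge a_{t+1}\ge0$, then $\sum_{i\le t}(a_i-a_{i+1})/\sqrt{a_i}\le2\sqrt{a_1}$.
\end{fact}

\begin{fact}[Hoeffding's Inequality]\label{fact:hoeffding}
The fraction of $s$ independent uniform samples from $X$ that lie in $U$ differs from $\mu(U)$ by more than $\eps$ with probability at most $2e^{-2\eps^2s}$.
\end{fact}

\subsection{Quantum Algorithms}

Weights are integers of absolute value $n^{O(1)}$, accessed through a quantum oracle. A missing edge is represented by a sufficiently large weight. Time counts oracle calls, elementary gates, and random access gates as in~\cite{A07}. In this model, a randomized word-RAM computation with time and space $T$ can be simulated reversibly in time $\Ot(T)$ on $\Ot(T)$ qubits. We will use the following form of amplitude amplification.

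\begin{lemma}[\cite{BBHT98,BHMT02}]\label{lem:aa}
Let $\mathcal A$ be a quantum algorithm that outputs either a verified solution to a search problem or $\bot$. Suppose that it runs in time $T$ on $S$ qubits, not counting memory that it only reads. For every $\eps>0$ there is such an algorithm $\mathcal A'$, running in time $\Ot((T+S)/\sqrt\eps)$ on $\Ot(S)$ qubits, that finds a solution with probability at least $1/2$ whenever $\mathcal A$ does so with probability at least $\eps$.
\end{lemma}

Measurements are deferred, so the lemma can be applied in a nested fashion.

\subsection{Filters}

Let $E\subseteq X_0\times Y_0$ with $|X_0|=|Y_0|=b$. A \emph{query} is a pair of functions $\alpha\colon X_0\to\mathbb Z$ and $\beta\colon Y_0\to\mathbb Z$. An edge $(x,y)\in E$ is \emph{active} if $\alpha(x)<\beta(y)$, and $\out(\alpha,\beta)$ denotes the number of active edges.

\begin{definition}[Filter]\label{def:filter}
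A filter for $E$ is a data structure with a deterministic query algorithm. The algorithm receives a vertex $v\in X_0\sqcup Y_0$ and oracle access to $(\alpha,\beta)$, and it returns pointers to stored arrays of vertices from the side opposite to $v$. We denote the concatenation of these arrays by $C(v)$. For every query and every active edge $(x,y)$, we require that
\[
y\in C(x)\qquad\text{or}\qquad x\in C(y)\;.
\]
The cost of the query is $\cost(\alpha,\beta)=\sum_v|C(v)|$.
\end{definition}

The query algorithm does not read the arrays, so its running time can be far smaller than $|C(v)|$.

\section{Constructing Filters}

This section is entirely classical. We first study pseudorandom graphs, then decompose an arbitrary graph into pseudorandom pieces, and finally build the filter.

\subsection{Pseudorandom Graphs}

\begin{definition}\label{def:pseudo}
A graph $F\subseteq X\times Y$ is \emph{pseudorandom} if its density is at least $2^{-L}$, every vertex has at least half of the average degree of its side, and
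\[
\E_{y,y'\in Y}\,\corr(F(y),F(y'))^K\le4^L\;.
\]
A nonempty set $U\subseteq X$ is \emph{deficient} if $\corr(U,F(y))\le1/2$ for at least $4^{-L}|Y|$ columns $y$.
\end{definition}

A set that is not deficient behaves as it would in a random graph.

\begin{lemma}\label{lem:nondeficient}
Let $F$ be pseudorandom, and let $U\subseteq X$ be nonempty and not deficient. Then for every $V\subseteq Y$,
\[
\sum_{y\in V}|F(y)|\le2^{-L}|F|+\frac{2}{\mu(U)}\,|F\cap(U\times V)|\;.
\]
\end{lemma}
\begin{proof}
The columns with $\corr(U,F(y))\le1/2$ contribute at most $4^{-L}|X||Y|\le2^{-L}|F|$. Every other column satisfies $|F(y)|\le2|F(y)\cap U|/\mu(U)$.
\end{proof}

Next we show that deficient sets have few containers. Each container has a label $g$, and we allow more containers with larger labels.

\begin{lemma}\label{lem:containers}
Let $F\subseteq X\times Y$ be pseudorandom, and let $\mathcal U$ be a family of at most $2^{2L^3}$ deficient sets, each with $\mu(U)\ge2^{-L}$. In time $\poly(|\mathcal U|,|X|,L)$ we can compute a list $\mathcal W$ of pairs $(W,g)$, with $W\in\mathcal U$ and integers $28\le g\le L$, such that
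\begin{itemize}
\item for each $g$, at most $8^{Lg}$ pairs have label $g$, and
\item every $U\in\mathcal U$ satisfies $\corr(U,W)\ge2^{g+4}$ for some $(W,g)\in\mathcal W$.
\end{itemize}
\end{lemma}
\begin{proof}
For independent uniform columns $y,y'$, let $\xi=\langle f_{F(y)},f_{F(y')}\rangle$. All moments of $\xi$ are nonnegative, because $\E\xi^j=\|\E_yf_{F(y)}^{\otimes j}\|^2$. Therefore
\[
4^L\ge\E(1+\xi)^K\ge\binom KL\E\xi^L\ge2^{41L}\,\E\xi^L\;,
\]
and so $\E\xi^L\le2^{-39L}$.

Now let $U,W$ be independent and uniform in a nonempty subfamily $\mathcal U'\subseteq\mathcal U$. Since $U$ is deficient and $L$ is even, $\E_{U,y}\langle f_U,f_{F(y)}\rangle^L\ge4^{-L}2^{-L}$. By the Cauchy--Schwarz inequality,
\[
2^{-6L}\le\big\langle\E_Uf_U^{\otimes L},\,\E_yf_{F(y)}^{\otimes L}\big\rangle^2\le\E(\corr(U,W)-1)^L\cdot\E\xi^L\;.
\]
As $(t-1)^L\le t^L+1$ for $t\ge0$, we get $\E\corr(U,W)^L\ge2^{33L}-1$.

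We claim that $\Pr[\corr(U,W)\ge2^{g+4}]\ge4^{-Lg}$ for some $28\le g\le L$. If not, then using $\corr(U,W)\le2^L$ we would have
\[
\E\corr(U,W)^L\le2^{32L}+\sum_{g=28}^L2^{(g+5)L}4^{-Lg}\le2^{32L}+1\;,
\]
a contradiction. By averaging, there is a pair $(W,g)$ such that $\corr(U,W)\ge2^{g+4}$ for at least a $4^{-Lg}$ fraction of the sets $U\in\mathcal U'$.

Starting from $\mathcal U'=\mathcal U$, we find such a pair by exhaustive search, add it to $\mathcal W$, delete the sets that it serves, and repeat. A pair with label $g$ multiplies $|\mathcal U'|$ by at most $1-4^{-Lg}$. Hence there are at most $1+2L^34^{Lg}\le8^{Lg}$ such pairs.
\end{proof}

\subsection{Decomposition}

We find a single pseudorandom piece by local search.

\begin{lemma}\label{lem:piece}
Let $E\subseteq X\times Y$ have density $p\ge2^{-L}$. In time $\poly(|X|,|Y|,L)$ we can find $X'\subseteq X$ and $Y'\subseteq Y$ such that $F=E\cap(X'\times Y')$ is pseudorandom on $X'\times Y'$ and has density
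\[
p'\ge p\left(\frac{|X||Y|}{|X'||Y'|}\right)^{1/\kappa}.
\]
\end{lemma}
\begin{proof}
Let $\theta=1-1/\kappa$. We maintain a nonempty rectangle $X'\times Y'$, initially $X\times Y$. Its graph is $F=E\cap(X'\times Y')$, its density is $p'$, and its value is
\[
|F|/(|X'||Y'|)^\theta=p'\cdot(|X'||Y'|)^{1/\kappa}\;.
\]
A move either deletes one vertex, or passes to $F(y)\times\{y'\in Y':|F(y)\cap F(y')|\ge s\}$ for some $y\in Y'$ and some integer $s$. We make moves that strictly increase the value for as long as possible. Each of them shrinks the rectangle, so there are at most $|X|+|Y|$ moves. The bound on $p'$ holds because the value never decreases.

Consider the final rectangle, and take $\mu$ and $\corr$ relative to $X'$. If $|X'|\ge2$, then deleting a row $x$ does not increase the value, so
\[
|F|-|F(x)|\le|F|(1-1/|X'|)^\theta\le|F|(1-\theta/|X'|)\;.
\]
Thus every row has at least $\theta$ times the average degree, which is also true if $|X'|=1$. The same holds for columns. In particular, $\mu(F(y))\ge\theta p'\ge p'/2$ for all $y\in Y'$.

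Fix $y\in Y'$ and $t\ge1$, and let $Y''=\{y'\in Y':|F(y)\cap F(y')|\ge t\theta p'|F(y)|\}$. This set contains every $y'$ with $\corr(F(y),F(y'))\ge t$. If it is nonempty, then $F(y)\times Y''$ can be reached by a move and has density at least $t\theta p'$. Local optimality gives $t\theta\,(\mu(F(y))\,|Y''|/|Y'|)^{1/\kappa}\le1$. Since $\theta^{-\kappa}\le4$, it follows that
\[
\Pr_{y'}[\corr(F(y),F(y'))\ge t]\le8t^{-2K}/p'\;.
\]
Integrating, $\E_{y'}\corr(F(y),F(y'))^K\le1+(8/p')\int_1^\infty s^{-2}\,ds\le1+8\cdot2^L\le4^L$.
\end{proof}

For a pseudorandom graph $F\subseteq X\times Y$, let $X^\circ$ be the set of rows of degree at most $2|F|/|X|$. At least half of the rows belong to $X^\circ$, and
\begin{equation}\label{eq:regular}
\tfrac12\,\mu(U)|F|\le e_F(U)\le2\,\mu(U)|F|\qquad\text{for all }U\subseteq X^\circ\;.
\end{equation}
In particular, $e_F(X^\circ)\ge|F|/4$. We now peel off pieces greedily.

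\begin{lemma}\label{lem:partition}
Given $E\subseteq X\times Y$ and an integer $h\le L$, in time $\poly(|X|,|Y|,L)$ we can find a set $E_*$, pseudorandom graphs $F_i\subseteq E\cap(X_i\times Y_i)$, and integers $0\le g_i<h$ with the following properties.
\begin{enumerate}
\item The set $E$ is the disjoint union of $E_*$ and the sets $E_i=F_i\cap(X_i^\circ\times Y_i)$, and $|E_*|\le2^{-h}|X||Y|$.
\item For each $g$, at most $2^{\kappa(g+1)+L+2}$ indices $i$ have $g_i=g$.
\item $\sum_i|F_i|\le4|E|$, and $\sum_i\sqrt{2^{g_i}|F_i||X_i||Y_i|}\le8\sqrt{|E||X||Y|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=|X||Y|$, and let $a_i$ be the number of edges remaining before step $i$. While $a_i>2^{-h}A$, we apply Lemma~\ref{lem:piece} to the remaining edges to obtain $F_i$, and we remove $E_i$. The edges left at the end form $E_*$. This gives the first property.

Let $A_i=|X_i||Y_i|$ and $g_i=\lfloor\frac1\kappa\log(A/A_i)\rfloor$. Lemma~\ref{lem:piece} gives $|F_i|/A_i\ge2^{g_i}a_i/A>2^{g_i-h}$, so $g_i<h$. Also $|E_i|\ge|F_i|/4\ge2^{-L-2}A_i>2^{-\kappa(g_i+1)-L-2}A$. The sets $E_i$ are disjoint, so the second property and the bound on $\sum_i|F_i|$ follow. Finally,
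\[
\sqrt{2^{g_i}|F_i|A_i}\le|F_i|\sqrt{A/a_i}\le4\sqrt A\cdot\frac{a_i-a_{i+1}}{\sqrt{a_i}}\;,
\]
and we sum over $i$ using Fact~\ref{fact:sum}.
\end{proof}

\subsection{The Filter}

The filter is a tree in which \emph{splits} and \emph{nodes} alternate. Each of them has a graph on a rectangle and an integer \emph{level}. We build the tree with the help of $m$ \emph{training queries}.

\paragraph{Splits.}
A split $(E,X,Y,h)$ stores the set $E_*$ from Lemma~\ref{lem:partition}. It has one child node $(F_i,X_i,Y_i,h-g_i)$ for each piece. The root is the split $(E,X_0,Y_0,L)$.

\paragraph{Nodes.}
A node $(F,X,Y,h)$ has \emph{rounds} $r=1,\dots,\eta^{-2}$. Round $r$ stores a list $\mathcal W_r$ of pairs $(W,g)$ with $W\subseteq X^\circ$, and a multiset $\Omega_r$ of rows. Each pair in $\mathcal W_r$ has its own child split $(F\cap(W\times Y),W,Y,h-g)$. We write $\est_r(U)$ for the fraction of $\Omega_r$ that lies in $U$.

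For a split or node with graph $G\subseteq X\times Y$ and level $h$, define its \emph{budget}
\[
B=\eta|G|+\sqrt{2^{-h}|G||X||Y|}\;.
\]
For a node, also let $\sigma=B/|F|$. Note that $\sigma\ge\eta$.

\paragraph{Queries.}
Given $(\alpha,\beta)$, order the rows by $\alpha$, breaking ties by index, and denote this order by $\prec$. We run $\texttt{Split}(\text{root},X_0)$, described in Algorithms~\ref{alg:split} and~\ref{alg:node}. The run emits \emph{records}, which define the lists $C(v)$ as follows.
\begin{itemize}
\item A row record $(G,U)$ adds the array $G(x)$ to $C(x)$ for every $x\in U$.
\item A column record $(F,t)$ adds the array $F(y)$ to $C(y)$ for every column $y$ of $F$ with $\beta(y)>t$.
\end{itemize}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A split $(E,X,Y,h)$ and a set $U\subseteq X$}
emit the row record $(E_*,U)$\;
\ForEach{child node $\nu_i=(F_i,X_i,Y_i,h-g_i)$}{
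  $\texttt{Node}(\nu_i,U\cap X_i^\circ)$\;
}
\caption{\texttt{Split}}\label{alg:split}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A node $(F,X,Y,h)$ and a set $U\subseteq X^\circ$}
\For{$r=1,\dots,\eta^{-2}$}{
  \lIf{$\est_r(U)\le2\sigma$}{exit the loop}\label{line:exit}
  \eIf(\tcp*[f]{Container step}){some $(W,g)\in\mathcal W_r$ has $\est_r(U\cap W)\ge2^{g+1}\est_r(U)\mu(W)$}{
    take the first such pair, and let $s$ be its child split\;
    $\texttt{Split}(s,U\cap W)$\;
    $U\gets U\setminus W$\;
  }(\tcp*[f]{Pivot step}){
    $x^*\gets$ the median under $\prec$ of the rows of $\Omega_r$ that lie in $U$\;
    emit the column record $(F,\alpha(x^*))$\;
    $U\gets\{x\in U:x\prec x^*\}$\;
  }
}
emit the row record $(F,U)$\;
\caption{\texttt{Node}}\label{alg:node}
\end{algorithm}

\paragraph{Training.}
We build the tree from the top down, and the rounds of each node in order. When we come to round $r$ of a node, the parts already built determine which training queries reach this round and what their current sets $U$ are. A \emph{prefix} of $U$ is a set $\{x\in U:x\preceq x^*\}$, and suffixes are defined symmetrically.

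For every such $U$ with $\mu(U)\ge\eta$, we collect all deficient prefixes $U^-$ with $\mu(U^-)\ge\mu(U)/3$. We obtain $\mathcal W_r$ by applying Lemma~\ref{lem:containers} to the collected sets. Thus every container has $\mu(W)\ge\eta/3$. We then draw $\Omega_r$ as $L^4/\eps^2$ independent uniform rows of $X$, where $\eps=\eta^2/100$.

\begin{theorem}\label{thm:filter}
There is an integer constant $c$ such that the following holds for all $b,m\le2^{L^3}$. Given $E\subseteq X_0\times Y_0$ with $|X_0|=|Y_0|=b$, and $m$ training queries, the construction above runs in time $\poly(b,m,2^{L^2})$ and produces a filter for $E$. The filter is described by $b^22^{cL^2}$ bits, and its query time is at most $2^{cL^2}$. With probability at least $1-2^{-L}$, every training query satisfies
\begin{equation}\label{eq:cost}
\cost(\alpha,\beta)\le16\sqrt\eta\,|E|+16\eta^{10}b^2+\eta^{-4}\out(\alpha,\beta)\;.
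\end{equation}
\end{theorem}

Only the cost bound is restricted to training queries. Correctness and the bound on the query time hold for all queries.

\begin{proof}
Say that an edge \emph{belongs} to a call of \texttt{Split} or \texttt{Node} if it lies in the graph of that call and its row lies in the input set $U$. Every edge of $E$ belongs to the root call. An edge that belongs to a call belongs to at most one of its direct subcalls. For splits, this is because the sets $E_i$ are disjoint. For nodes, it is because the rows passed to a child are then removed from $U$.

\paragraph{Correctness.}
Let $(x,y)$ be active, and consider the deepest call to which it belongs. If this call is a split, then $(x,y)\in E_*$, and the row record gives $y\in C(x)$. If it is a node, then there are two cases. Either $x$ remains in $U$ until the final row record, and again $y\in C(x)$. Or $x$ is removed in a pivot step. Then $\beta(y)>\alpha(x)\ge\alpha(x^*)$, and the column record gives $x\in C(y)$.

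\paragraph{Size and Preprocessing Time.}
Nodes have level at least $1$, so splits have level at least $1-L$. From a split to a split two steps below it, the level drops by $j=g_i+g\ge28$. By Lemmas~\ref{lem:containers} and~\ref{lem:partition}, the number of such descendants with drop $j$ is at most
\[
\sum_{g'+g=j}2^{\kappa(g'+1)+L+2}\cdot\eta^{-2}\cdot8^{Lg}\le2^{c_0Lj}
\]
for an absolute constant $c_0$. The total drop along a path is some $J\le2L$, and $J$ can be written as an ordered sum of positive integers in at most $2^J$ ways. Hence there are at most $\sum_{J\le2L}2^J2^{c_0LJ}=2^{O(L^2)}$ splits. Each split has $2^{O(L^2)}$ child nodes, so the whole tree has size $2^{O(L^2)}$. The bounds on the description and on the preprocessing time follow. Also, a path contains at most $L$ nodes.

\paragraph{Query Time.}
We keep the sets $U$ implicit. The current set consists of the rows of the current rectangle (of $X^\circ$, at a node) that avoid certain stored containers and precede certain pivots. There are $2^{O(L^2)}$ such conditions. Storing the containers as bit vectors, we can therefore test membership in $U$ in time $2^{O(L^2)}$, with one evaluation of $\alpha$.

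The algorithms test membership only for sampled rows, and they enter each part of the tree at most once. So the run takes time $2^{O(L^2)}$. Within the same time, we decide for each record whether it contributes an array to $C(v)$.

\paragraph{Cost (One Round).}
Call a round \emph{accurate} if the following holds for the current set $U$ of every training query that reaches it. The estimate $\est_r$ is within $\eps$ of $\mu$ on all prefixes and suffixes of $U$, and on $U\cap W$ for all $(W,g)\in\mathcal W_r$. These sets are fixed before $\Omega_r$ is drawn, and there are $2^{O(L^3)}$ of them in the whole tree. By Fact~\ref{fact:hoeffding}, all rounds are accurate with probability at least $1-2^{-L}$. We assume this and fix a training query.

Consider a round that does not exit on line~\ref{line:exit}, and let $q=\mu(U)$. Then $q\ge\sigma\ge\eta$ and $\est_r(U)\in[0.99q,1.01q]$. Moreover, $\eps\le0.03\,q\mu(W)$ for every container $W$.

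In a container step, the chosen pair satisfies
\begin{equation}\label{eq:gain}
\mu(U\cap W)\ge(0.99\cdot2^{g+1}-0.03)\,q\mu(W)\ge2^gq\mu(W)\;.
\end{equation}

In a pivot step, both $U^-=\{x\in U:x\preceq x^*\}$ and $\{x\in U:x\succeq x^*\}$ have measure at least $\est_r(U)/2-\eps\ge q/3$. We claim that $U^-$ is not deficient. Otherwise it was collected during training, so some $(W,g)\in\mathcal W_r$ has $\mu(U\cap W)\ge2^{g+4}(q/3)\mu(W)$. This pair would pass the test for a container step, a contradiction.

Let $V=\{y\in Y:\beta(y)>\alpha(x^*)\}$. By Lemma~\ref{lem:nondeficient}, the column record costs at most
\begin{equation}\label{eq:pivot}
2^{-L}|F|+(6/\eta)\,|F\cap(U^-\times V)|\;.
\end{equation}
Every edge of $F\cap(U^-\times V)$ is active and belongs to the current call. We charge the second term of~\eqref{eq:pivot} to these edges. An edge belongs to at most $L$ calls of \texttt{Node}, each with at most $\eta^{-2}$ rounds. So the charges total at most $6L\eta^{-3}\out(\alpha,\beta)\le\eta^{-4}\out(\alpha,\beta)$.

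Both kinds of step remove at least $2\eta^2|X|$ rows from $U$. Hence the loop always ends on line~\ref{line:exit}.

\paragraph{Cost (Induction).}
For a call with graph $G$, budget $B$ and input set $U$, define
\[
\Phi=\sqrt{e_G(U)\cdot B}\;.
\]
We show by induction on the height in the tree that the uncharged cost of a call, including its subcalls, is at most $16\Phi$ for a split and at most $5\Phi$ for a node.

\emph{Splits.} We have $|E_*|\le\min(|E|,2^{-h}|X||Y|)\le B$. Thus the row record costs $e_{E_*}(U)\le\sqrt{e_E(U)|E_*|}\le\Phi$. By the third property in Lemma~\ref{lem:partition}, the budgets $B_i$ of the children sum to at most $8B$. By the Cauchy--Schwarz inequality, their potentials satisfy
\[
\sum_i\Phi_i=\sum_i\sqrt{e_{E_i}(U)B_i}\le\sqrt{8\,e_E(U)B}\le3\Phi\;.
\]
The total is at most $\Phi+5\cdot3\Phi=16\Phi$.

\emph{Nodes.} Let $U_r$ be the current set at the start of round $r$, so that $U_1=U$. There are three contributions.
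\begin{enumerate}
\item The final set $U_r$ has $\mu(U_r)\le2.01\sigma$. By~\eqref{eq:regular}, $e_F(U_r)\le4.02B$. So the row record costs at most $\sqrt{4.02B\,e_F(U)}\le3\Phi$.

\item If any pivot step occurs, then $\mu(U)\ge\sigma$. By~\eqref{eq:regular}, this gives $\Phi\ge B/2\ge\eta|F|/2$. The first terms of~\eqref{eq:pivot} then sum to at most $\eta^{-2}2^{-L}|F|\le\Phi$.

\item Suppose that round $r$ makes a container step with $(W,g)$. By~\eqref{eq:regular}, the child split has at most $2\mu(W)|F|$ edges, so its budget is at most $2^{1+g/2}\mu(W)B$. Also, $e_F(U_r\cap W)\le4e_F(U)|U_r\cap W|/|U|$. By~\eqref{eq:gain}, $\mu(W)\le2^{-g}|U_r\cap W|/|U_r|$. Hence the potential $\Phi_r$ of this subcall satisfies
\[
\frac{\Phi_r^2}{\Phi^2}\le8\cdot2^{-g/2}\,\frac{|U_r\cap W|^2}{|U||U_r|}\le2^{-10}\,\frac{(|U_r|-|U_{r+1}|)^2}{|U||U_r|}\;.
\]
Fact~\ref{fact:sum} gives $\sum_r\Phi_r\le\Phi/16$. By induction, the subcalls cost at most $\Phi$ in total.
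\end{enumerate}
These contributions sum to at most $5\Phi$, which completes the induction.

At the root, $\Phi^2\le\eta|E|^2+2^{-L/2}b^4$, so $\Phi\le\sqrt\eta\,|E|+\eta^{10}b^2$. Adding the charges proves~\eqref{eq:cost}.
\end{proof}

\section{Quantum Algorithms}

\subsection{Negative Triangle}

\begin{theorem}\label{thm:main}
For every constant $0<\delta\le1/2$, there is a quantum algorithm for Negative Triangle that runs in time $n^{3/2}/2^{\Omega(\sqrt{\log n})}$ on $O(n^\delta)$ qubits. It outputs either a negative triangle or $\bot$. If a negative triangle exists, it outputs one with probability at least $2/3$.
\end{theorem}

\begin{proof}
We pad the input with heavy edges so that $n$ is a power of two. Let $c$ be the constant from Theorem~\ref{thm:filter}. With $\ell$ to be chosen later, set
\[
\tau=2^{cL^2}\;,\qquad b=\tau^6\;,\qquad N=\eta^{-6}\;,\qquad R=2^{\lfloor\ell/5\rfloor}\;.
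\]
Note that $RN\tau\le\sqrt b$. We partition $X$ and $Y$ into blocks of size $b$. Most of the proof describes a procedure for one pair of blocks $X_0,Y_0$. If $X_0\times Y_0\times Z$ contains a negative triangle, the procedure will find one with probability at least $1/3$.

\paragraph{References.}
Let $s_z(x,y)=w(x,z)+w(y,z)$. We draw independent uniform vertices $z_1,\dots,z_N\in Z$ and check by brute force whether any of them forms a negative triangle with $X_0\times Y_0$. If so, we output that triangle.

Otherwise, we partition $X_0\times Y_0$ into graphs $E^1,\dots,E^N$, placing $(x,y)$ in $E^j$ for the first $j$ that minimizes $s_{z_j}(x,y)$. Each $z\in Z$ defines a query for $E^j$:
\[
\alpha(x)=w(x,z)-w(x,z_j)\;,\qquad\beta(y)=w(y,z_j)-w(y,z)\;.
\]
An edge $(x,y)\in E^j$ is active exactly when $s_z(x,y)<s_{z_j}(x,y)$. If $(x,y,z)$ is a negative triangle, then $s_z(x,y)<-w(x,y)\le s_{z_j}(x,y)$, so $(x,y)$ is active.

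Let $\out(z)$ be the total number of active edges in all $N$ graphs. By symmetry, a uniform $z$ is strictly better than all the references for a fixed pair $(x,y)$ with probability at most $1/(N+1)$. By Markov's inequality, with probability at least $0.99$ over the references,
\begin{equation}\label{eq:out}
\E_z\out(z)\le100\,\eta^6b^2\;.
\end{equation}

\paragraph{Training.}
Let $D=Nb^2\tau$ and $m=2R(D+5)$, so that $b,m\le2^{L^3}$. We draw $m$ independent uniform vertices from $Z$ and use their queries to train a filter for each $E^j$. This takes time $2^{O(L^2)}$.

For $z\in Z$ and $v\in X_0\sqcup Y_0$, let $C(z,v)$ be the concatenation of the lists returned by the $N$ filters. We can compute its pointers and their cumulative lengths in time $\Ot(N\tau)$. After that, we can access any entry of $C(z,v)$ in time $\Ot(1)$. Call $z$ \emph{good} if
\[
\sum_v|C(z,v)|\le17\sqrt\eta\,b^2+\eta^{-4}\out(z)\;.
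\]
Summing~\eqref{eq:cost} over the $N$ filters shows that all training vertices are good with probability at least $1-N2^{-L}\ge0.99$.

We extend this to most of $Z$ by Occam's razor~\cite{BEHW87}. Once the references are fixed, there are at most $2^D$ possible tuples of filters. Consider a fixed tuple for which more than a $1/(2R)$ fraction of $Z$ is not good. All $m$ training vertices are good for this tuple with probability at most $e^{-m/(2R)}=e^{-D-5}$. By a union bound, this happens for some such tuple with probability below $0.01$.

Thus, with probability at least $0.97$, either a reference already gave us a negative triangle, or~\eqref{eq:out} holds and all but a $1/(2R)$ fraction of $Z$ is good. We assume the latter.

An \emph{item} is one of the $2nb$ pairs $(z,v)$. It is \emph{light} if $|C(z,v)|\le b/R$, and \emph{heavy} otherwise. By~\eqref{eq:out}, the lists of the good vertices have total length at most $18\sqrt\eta\,nb^2$. So the fraction of heavy items is at most
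\[
\frac1{2R}+9R\sqrt\eta\le\frac1R\;.
\]

\paragraph{Search.}
Suppose that $X_0\times Y_0\times Z$ contains a negative triangle. By Definition~\ref{def:filter}, there is an item $(z,v)$ whose list contains a vertex that forms a negative triangle with $z$ and $v$. We fix this item and run the following two searches, treating the filters as read-only memory.
\begin{description}
\item[Light items.] One trial draws a uniform item. If the item is light, the trial uses Lemma~\ref{lem:aa} to search its list for a vertex that completes a negative triangle. A trial takes time $\Ot(N\tau+\sqrt{b/R})=\Ot(\sqrt{b/R})$. If our fixed item is light, a trial succeeds with probability at least $1/(4nb)$. Amplifying the trials with Lemma~\ref{lem:aa} takes time $\Ot(b\sqrt{n/R})$.

\item[Heavy items.] One trial draws $R$ independent uniform items and selects the first heavy one, if there is one. It then searches the entire opposite block. A trial takes time $\Ot(RN\tau+\sqrt b)=\Ot(\sqrt b)$. If our fixed item is heavy, it is selected with probability at least
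\[
\frac1{2nb}\sum_{i=0}^{R-1}(1-1/R)^i\ge\frac R{2e\,nb}\;,
\]
and the trial then succeeds with probability at least $1/2$. Amplifying the trials takes time $\Ot(\sqrt{nb/R}\cdot\sqrt b)=\Ot(b\sqrt{n/R})$.
\end{description}
The search that matches our fixed item succeeds with probability at least $1/2$. So the procedure for $X_0,Y_0$ succeeds with probability at least $0.97/2\ge1/3$. Whatever its random choices, it runs in time $\Ot(2^{O(L^2)}+b\sqrt{n/R})$ on $\Ot(2^{O(L^2)})$ qubits, and it verifies any triangle before reporting it.

\paragraph{Running Time.}
We run this procedure on a uniformly random pair of blocks and apply Lemma~\ref{lem:aa} with $\eps=b^2/(3n^2)$. Two repetitions give success probability at least $3/4$. For some absolute constant $c_1\ge6c$, the algorithm uses $\Ot(2^{c_1L^2})$ qubits and runs in time
\[
\Ot\big(n\,2^{c_1L^2}+n^{3/2}/\sqrt R\big)\;.
\]
We choose the largest $\ell$ with $2^{c_1L^2}\le n^{\delta/2}$. Then $b\le n$, the first term is $\Ot(n^{5/4})$, and $R=2^{\Omega(\sqrt{\log n})}$.
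\end{proof}

\subsection{Applications}

In both applications, we reduce the error probability of each call to $1/\poly(n)$ by $O(\log n)$ repetitions. Polylogarithmic factors are absorbed by the saving.

\begin{corollary}\label{cor:clique}
For every constant $k\ge3$, a minimum-weight $k$-clique in an $n$-vertex graph can be found with bounded error in quantum time $n^{k/2}/2^{\Omega(\sqrt{\log n})}$. In particular, a triangle in an unweighted graph can be found in quantum time $n^{3/2}/2^{\Omega(\sqrt{\log n})}$.
\end{corollary}
\begin{proof}
By binary search, it suffices to find a $k$-clique of weight less than a given threshold. We choose $k-3$ distinct vertices at random and form a Negative Triangle instance on three copies of the remaining vertices. We give a large weight to each edge between two copies of the same vertex. We fold the threshold, and the weights of all edges that touch the chosen vertices, into the weights of this instance. Each new weight can be computed with $O(1)$ oracle calls.

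If the desired clique exists, Theorem~\ref{thm:main} finds such a clique with probability $\Omega(n^{-(k-3)})$. Lemma~\ref{lem:aa} completes the proof.
\end{proof}

\begin{corollary}\label{cor:apsp}
The $(\min,+)$-product of two $n\times n$ matrices with integer entries of absolute value $n^{O(1)}$ can be computed with bounded error in quantum time $n^{5/2}/2^{\Omega(\sqrt{\log n})}$. The same bound holds for APSP in directed graphs with such weights and no negative cycles.
\end{corollary}
\begin{proof}
We use the reduction of~\cite{VW18}. APSP reduces to $O(\log n)$ products by repeated squaring. We compute the product of $P$ and $Q$ by a simultaneous binary search on all of its entries. In each of the $O(\log n)$ stages, we are given thresholds $T(x,y)$, and we must mark the pairs with $P(x,z)+Q(z,y)<T(x,y)$ for some $z$.

Set $w(x,y)=-T(x,y)$, $w(x,z)=P(x,z)$ and $w(y,z)=Q(z,y)$. We split each side into blocks of size $\lceil n^{1/3}\rceil$. For each of the $O(n^2)$ triples of blocks, we call Theorem~\ref{thm:main} until it finds no negative triangle. Whenever it finds $(x,y,z)$, we mark $(x,y)$ and make $w(x,y)$ large.

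Each call either marks a new pair or finishes a triple of blocks. So a stage makes $O(n^2)$ calls, each of which takes time $n^{1/2}/2^{\Omega(\sqrt{\log n})}$.
\end{proof}

\begin{thebibliography}{AFKLM24}

\bibitem[A07]{A07} A.~Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM J. Comput.}, 2007.

\bibitem[A10]{A10} A.~Ambainis. Quantum search with variable times. \emph{Theory Comput. Syst.}, 2010.

\bibitem[ABLPS22]{ABLPS22} A.~Ambainis, H.~Buhrman, K.~Leijnse, S.~Patro, and F.~Speelman. Matching triangles and triangle collection: Hardness based on a weak quantum conjecture. Preprint, 2022.

\bibitem[AFKLM24]{AFKLM24} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, and R.~Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. \emph{STOC}, 2024.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

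\bibitem[B12]{B12} A.~Belovs. Span programs for functions with constant-sized 1-certificates. \emph{STOC}, 2012.

\bibitem[BBHT98]{BBHT98} M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschr. Phys.}, 1998.

\bibitem[BDH+05]{BDH05} H.~Buhrman, C.~D\"urr, M.~Heiligman, P.~H{\o}yer, F.~Magniez, M.~Santha, and R.~de Wolf. Quantum algorithms for element distinctness. \emph{SIAM J. Comput.}, 2005.

\bibitem[BEHW87]{BEHW87} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~Warmuth. Occam's razor. \emph{Inf. Process. Lett.}, 1987.

\bibitem[BHMT02]{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.}, 305, 2002.

\bibitem[CLW26]{CLW26} P.~Cui, Y.~Liu, and D.~P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

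\bibitem[CVX23]{CVX23} T.~M. Chan, V.~Vassilevska Williams, and Y.~Xu. Fredman's trick meets dominance product: Fine-grained complexity of unweighted APSP, 3SUM counting, and more. \emph{STOC}, 2023.

\bibitem[F76]{F76} M.~L. Fredman. New bounds on the complexity of the shortest path problem. \emph{SIAM J. Comput.}, 1976.

\bibitem[G96]{G96} L.~K. Grover. A fast quantum mechanical algorithm for database search. \emph{STOC}, 1996.

\bibitem[GGKS26]{GGKS26} K.~Gajulapalli, A.~Golovnev, S.~King, and S.~Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.

\bibitem[KL25]{KL25} Z.~Kelley and X.~Lyu. More efficient sifting for grid norms, and applications to multiparty communication complexity. arXiv:2505.01587, 2025.

\bibitem[KLM24]{KLM24} Z.~Kelley, S.~Lovett, and R.~Meka. Explicit separations between randomized and deterministic number-on-forehead communication. \emph{STOC}, 2024.

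\bibitem[KM23]{KM23} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. \emph{FOCS}, 2023.

\bibitem[L14]{L14} F.~Le Gall. Improved quantum algorithm for triangle finding via combinatorial arguments. \emph{FOCS}, 2014.

\bibitem[LMS13]{LMS13} T.~Lee, F.~Magniez, and M.~Santha. Improved quantum query algorithms for triangle finding and associativity testing. \emph{SODA}, 2013.

\bibitem[LW17]{LW17} K.~G. Larsen and R.~Williams. Faster online matrix-vector multiplication. \emph{SODA}, 2017.

\bibitem[MSS07]{MSS07} F.~Magniez, M.~Santha, and M.~Szegedy. Quantum algorithms for the triangle problem. \emph{SIAM J. Comput.}, 2007.

\bibitem[NV14]{NV14} A.~Navebi and V.~Vassilevska Williams. Quantum algorithms for shortest paths problems in structured instances. Preprint, 2014.

\bibitem[VW18]{VW18} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM}, 2018.

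\bibitem[W14]{W14} R.~Williams. Faster all-pairs shortest paths via circuit complexity. \emph{STOC}, 2014.

\end{thebibliography}
\end{document}
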